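\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Ex}[Teo]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}

\title[A short proof of Ostrak's characterisation]{A short proof of the
characterisation of the weak-star symmetric strong diameter 2 property
in Lipschitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ostrak proved that $\Lip_0(M)$ has the weak$^*$ symmetric strong diameter
$2$ property if and only if the metric space $M$ has the strong long
trapezoid property. We give a short, self-contained proof of this theorem.
The required Lipschitz functions are obtained on the whole of $M$ by
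truncation, and their norm estimates follow from a pointwise identity.
\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces in this note are real. For a Banach space $X$, the symbols
$B_X$, $S_X$, and $X^*$ stand for its closed unit ball, unit sphere, and
dual. Each $x\in S_X$ and $\alpha>0$ determine a \emph{weak$^*$ slice}
\[
S(B_{X^*},x,\alpha):=\{x^*\in B_{X^*}\colon \langle x^*,x\rangle>1-\alpha\}.
\]

Throughout, $(M,d)$ is a metric space with a base point $0$ and at least one
other point. We write $\Lip_0(M)$ for the Banach space of real Lipschitz
functions on $M$ that vanish at $0$, normed by the least Lipschitz constant.
It is the dual of the Lipschitz-free space $\mathcal F(M)$, the closed linear
span in $\Lip_0(M)^*$ of the evaluations $\delta_x$, $x\in M$. For $x\neq y$,
the element $m_{x,y}:=(\delta_x-\delta_y)/d(x,y)$ has norm one (see, e.g.,
\cite{W}).

Proch\'azka and Rueda Zoca \cite[Theorem 3.1]{PR} described, by means of the
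inequality \eqref{eq:LTP} below, the spaces $M$ for which all convex
combinations of weak$^*$ slices of $B_{\Lip_0(M)}$ have diameter $2$. Our
subject is a stronger property, considered for Lipschitz spaces by Haller,
Langemets, Lima, and Nadel \cite{HLLN}. Its version for ordinary slices goes
back to \cite{ALN}.

\begin{Def}
A dual space $X^*$ has the \emph{weak$^*$ symmetric strong diameter $2$
property} ($w^*$-SSD$2$P) if, given weak$^*$ slices $S_1,\dots,S_n$ of
$B_{X^*}$ and $\varepsilon>0$, one can choose $g\in B_{X^*}$ with
$\|g\|>1-\varepsilon$ and $f_1,\dots,f_n\in X^*$ so that $f_i$, $f_i+g$, and
$f_i-g$ belong to $S_i$ for each $i$.
\end{Def}

Ostrak \cite[Theorem 2.1]{O1} found that, for $\Lip_0(M)$, this is equivalent
to the following condition on $M$.

\begin{Def}
The space $M$ has the \emph{strong long trapezoid property} (SLTP) if each
finite $N\subset M$ and each $\varepsilon>0$ admit distinct points $u,v\in M$
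with
\begin{equation}\label{eq:LTP}
(1-\varepsilon)\bigl(d(x,y)+d(u,v)\bigr)\leq d(x,u)+d(y,v)
\end{equation}
and
\begin{equation}\label{eq:SLTP}
\begin{aligned}
(1-\varepsilon)&\bigl(2d(u,v)+d(x,y)+d(z,w)\bigr)\\
&\qquad\leq d(x,u)+d(y,u)+d(z,v)+d(w,v)
\end{aligned}
\end{equation}
whenever $x,y,z,w\in N$.
\end{Def}

Most of the work in \cite{O1} lies in the sufficiency of the SLTP. There,
$g$ is supported on two balls, and $f_i$ is first defined on the union of $N$
and these balls. After estimating both $f_i\pm g$ and $f_i\pm|g|$ on that
set, one extends $f_i$ to $M$ and estimates $f_i\pm g$ again, according to
the positions of three points. The same construction is used in \cite{HOP}
and \cite{HKO}, which refer back to \cite{O1} for its verification. The paper
\cite{O2} gives another proof of necessity, through a property of
$\mathcal F(M)$, and quotes sufficiency from \cite{O1}.

Our proof of sufficiency has no extension step and no case analysis of
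difference quotients. We express $f_i+g$ and $f_i-g$ as maxima and minima of
$1$-Lipschitz functions on $M$. For necessity, we derive both
\eqref{eq:LTP} and \eqref{eq:SLTP} from one inequality. The width of the
slices no longer depends on $N$, and the case $x=y$, $z=w$ of
\eqref{eq:SLTP} needs no separate argument.

Several ingredients are taken from \cite{O1}: the use of the slices
determined by the $m_{x,y}$ (see also \cite{PR}), the formula for the radius
$r$, the shape of $g$, and the idea of keeping $f_i$ constant where $g\neq0$
(see also \cite[Proposition 5.2]{HLLN}). The constants $c_i$ are chosen as in
McShane's extension formula \cite{McS}, and truncation is a standard lattice
operation on Lipschitz functions \cite{W}. The new step is the double
truncation leading to the identities \eqref{eq:identity}.

Section \ref{sec:main} contains the complete proof. Section \ref{sec:ex},
which the proof does not use, relates the construction to those in \cite{O1}
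and \cite{HOP}.

\section{Main result}\label{sec:main}

For real numbers $t$ and $\beta\leq\gamma$, let
\[
[t]_\beta^\gamma:=\max\bigl\{\beta,\min\{t,\gamma\}\bigr\}
\]
be the point of the interval $[\beta,\gamma]$ nearest to $t$. We apply this
truncation pointwise to functions. Maxima and minima of two $1$-Lipschitz
functions are $1$-Lipschitz, so $[t]_\beta^\gamma$ is $1$-Lipschitz whenever
the functions $t$, $\beta$, and $\gamma$ are.

\begin{Teo}[Ostrak]\label{main}
For a pointed metric space $M$, the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $\Lip_0(M)$ has the $w^*$-SSD$2$P;
\item $M$ has the SLTP.
\end{enumerate}
\end{Teo}

\begin{proof}
(i)$\Rightarrow$(ii).
Fix $\varepsilon\in(0,1)$ and a finite $N\subset M$, which we may take to
have at least two points. Put $\alpha:=\varepsilon/3$. Applied to the slices
$S(B_{\Lip_0(M)},m_{x,y},\alpha)$, where $x,y\in N$ are distinct, (i)
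provides $f_{x,y}$ in these slices and $g\in B_{\Lip_0(M)}$ with
$\|f_{x,y}\pm g\|\leq1$ and $\|g\|>1-\alpha$. Choose $u\neq v$ with
\[
g(u)-g(v)\geq(1-\alpha)d(u,v).
\]
For $p,q\in M$, set $\omega(p,q):=d(p,q)-|g(p)-g(q)|\geq0$. The bounds
$\|f_{x,y}\pm g\|\leq1$ say that $|f_{x,y}(p)-f_{x,y}(q)|\leq\omega(p,q)$.
As $f_{x,y}(x)-f_{x,y}(y)\geq(1-\alpha)d(x,y)$, we get
\begin{equation}\label{eq:chain}
(1-\alpha)d(x,y)\leq\omega(x,p)+\omega(p,q)+\omega(q,y)
\end{equation}
for all $x,y\in N$ and $p,q\in M$ (for $x=y$ this is trivial). The choice
$p=q=y$ shows that
\[
|g(x)-g(y)|\leq\alpha d(x,y)\qquad\text{for all $x,y\in N$.}
\]

Let $x,y,z,w\in N$. We use \eqref{eq:chain} together with
\[
\omega(\cdot,u)\leq d(\cdot,u)+g(\cdot)-g(u),\qquad
\omega(\cdot,v)\leq d(\cdot,v)+g(v)-g(\cdot).
\]
For $p=u$ and $q=v$, since $\omega(u,v)\leq\alpha d(u,v)$, this gives
\begin{align*}
(1-\alpha)d(x,y)
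&\leq d(x,u)+d(y,v)+g(x)-g(y)-(1-2\alpha)d(u,v)\\
&\leq d(x,u)+d(y,v)+\alpha d(x,y)-(1-2\alpha)d(u,v),
\end{align*}
and \eqref{eq:LTP} follows. Next, write \eqref{eq:SLTP} as
$(1-\varepsilon)L\leq R$, where $R$ is its right-hand side. Adding
\eqref{eq:chain} for $x,y$ with $p=q=u$ to \eqref{eq:chain} for $z,w$ with
$p=q=v$, we obtain
\begin{align*}
(1-\alpha)L&\leq R+g(x)-g(z)+g(y)-g(w)\\
&\leq R+\alpha\bigl(d(x,z)+d(y,w)\bigr)\leq R+\alpha(R+L),
\end{align*}
because $d(x,z)+d(y,w)\leq R+2d(u,v)$ by the triangle inequality. Hence
$R\geq\frac{1-2\alpha}{1+\alpha}L\geq(1-3\alpha)L=(1-\varepsilon)L$.

\medskip
(ii)$\Rightarrow$(i).
Given weak$^*$ slices $S_i=S(B_{\Lip_0(M)},\mu_i,\alpha_i)$, $i=1,\dots,n$,
pick $h_i\in S_i$ with $\|h_i\|<1$. There is a finite set $N\ni0$ such that
every $f\in B_{\Lip_0(M)}$ equal to $h_i$ on $N$ lies in $S_i$. Indeed,
approximate each $\mu_i$ by a finite linear combination of evaluations to
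within $\frac12(\langle h_i,\mu_i\rangle-1+\alpha_i)$, with strict
inequality, and let $N$ consist of $0$ and the points used. Thus it is
enough, for every $\varepsilon>0$ with $\max_i\|h_i\|\leq1-\varepsilon$, to
find $f_1,\dots,f_n,g\in\Lip_0(M)$ such that
\begin{equation}\label{eq:goal}
f_i|_N=h_i|_N,\quad g|_N=0,\quad\|f_i\pm g\|\leq1,\quad
\|g\|\geq1-\varepsilon.
\end{equation}
(The third condition also forces $\|f_i\|\leq1$ and $\|g\|\leq1$.)

Take $u,v$ from the SLTP for $N$ and $\varepsilon$, and put
\begin{gather*}
r:=\frac12\min_{x,y\in N}\bigl(d(x,u)+d(y,u)-(1-\varepsilon)d(x,y)\bigr),\\
s:=(1-\varepsilon)d(u,v)-r.
\end{gather*}
The functions
\[
a:=d(\cdot,u)-r,\qquad b:=d(\cdot,v)-s,\qquad\varphi:=\min\{a,b\}
\]
are $1$-Lipschitz, and $a+b\geq0$ by the triangle inequality. Moreover,
\begin{equation}\label{eq:phi}
(1-\varepsilon)d(x,y)\leq\varphi(x)+\varphi(y)
\qquad\text{for all $x,y\in N$.}
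\end{equation}
This lower bound holds for $a(x)+a(y)$ by the definition of $r$, and for
$a(x)+b(y)$ and $b(x)+a(y)$ by \eqref{eq:LTP}. It holds for $b(x)+b(y)$ by
\eqref{eq:SLTP}, with the first pair of points attaining the minimum that
defines $r$.

By \eqref{eq:phi}, $h_i(x)-\varphi(x)\leq h_i(y)+\varphi(y)$ for
$x,y\in N$. So the number $c_i:=\max_N(h_i-\varphi)$ satisfies
\begin{equation}\label{eq:c}
|h_i-c_i|\leq\varphi\quad\text{on $N$.}
\end{equation}
With $\rho:=\max\{\varphi,0\}$, define $1$-Lipschitz functions on $M$ by
\[
g:=[0]_{-a}^{b},\qquad k_i:=[h_i-c_i]_{-\rho}^{\rho},\qquad f_i:=k_i+c_i.
\]
We claim that
\begin{equation}\label{eq:identity}
k_i+g=[k_i]_{-a}^{b}\qquad\text{and}\qquad k_i-g=[k_i]_{-b}^{a}.
\end{equation}
At a point where $\varphi<0$, we have $k_i=0$, and these identities are the
definition of $g$ and its reflection $-g=[0]_{-b}^a$. At a point where
$\varphi\geq0$, both $0$ and $k_i$ lie in $[-\varphi,\varphi]$, which is
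contained in $[-a,b]$ and in $[-b,a]$. There $g=0$, and all four expressions
in \eqref{eq:identity} equal $k_i$.

By \eqref{eq:identity}, the functions $f_i\pm g$ are $1$-Lipschitz. By
\eqref{eq:c}, on $N$ we have $\varphi\geq0$, $g=0$, and $f_i=h_i$. In
particular, $f_i(0)=g(0)=0$. Finally, $-a\leq g\leq b$, whence
\[
g(u)-g(v)\geq-a(u)-b(v)=r+s=(1-\varepsilon)d(u,v).
\]
This establishes \eqref{eq:goal}.
\end{proof}

\section{Examples}\label{sec:ex}

Since $a+b\geq0$, the function $g$ above can be written as
\[
g=\max\{r-d(\cdot,u),0\}-\max\{s-d(\cdot,v),0\}.
\]
For $r,s\geq0$, this is the two-ball function of \cite{O1}. Our proof does
not require the radii to be adjusted so that both are nonnegative, and $s$
may indeed be negative.

\begin{Ex}
In $M=[0,\infty)$, take $N=\{0\}$, $u=2$, and $v=1$. Then \eqref{eq:LTP} and
\eqref{eq:SLTP} hold for every $\varepsilon\in(0,1)$, with $r=2$ and
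$s=-1-\varepsilon$. The construction gives $g(x)=\max\{2-|x-2|,0\}$, and
$g(u)-g(v)=1=d(u,v)$.
\end{Ex}

The formulas also apply to infinite sets $N$, such as those that occur in the
study of ordinary slices.

\begin{Ex}
Let $A\subset M\setminus\{0\}$ and $0<\varepsilon<1$. Suppose that distinct
points $u,v\in A$ satisfy \eqref{eq:LTP} and \eqref{eq:SLTP} for all
$x,y,z,w\in N:=M\setminus A$, and let $h_1,\dots,h_n\in\Lip_0(M)$ have norm
at most $1-\varepsilon$. Define $r$ by an infimum and $c_i$ by a supremum.
The bound \eqref{eq:phi} persists: for $b(x)+b(y)$, take the infimum over the
first pair of points in \eqref{eq:SLTP}. It implies that
$c_i\leq\varphi(0)<\infty$, and the rest of the construction is unchanged.
We obtain $f_1,\dots,f_n,g$ satisfying \eqref{eq:goal}, so that $f_i=h_i$ and
$g=0$ outside $A$. Functions with these properties are what is required in
the proof of \cite[Theorem 2.3]{HOP}.
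\end{Ex}

\begin{thebibliography}{HLLN}

\bibitem[ALN]{ALN}
T.~A. Abrahamsen, V.~Lima, and O.~Nygaard,
\emph{Remarks on diameter 2 properties},
J. Convex Anal. \textbf{20} (2013), 439--452.

\bibitem[HKO]{HKO}
R.~Haller, J.~K. Kaasik, and A.~Ostrak,
\emph{Separating diameter two properties from their weak-star counterparts in
spaces of Lipschitz functions}, arXiv:2404.11430.

\bibitem[HLLN]{HLLN}
R.~Haller, J.~Langemets, V.~Lima, and R.~Nadel,
\emph{Symmetric strong diameter two property},
Mediterr. J. Math. \textbf{16} (2019); arXiv:1804.01705.

\bibitem[HOP]{HOP}
R.~Haller, A.~Ostrak, and M.~P\~oldvere,
\emph{Diameter two properties for spaces of Lipschitz functions},
arXiv:2205.13287.

\bibitem[McS]{McS}
E.~J. McShane, \emph{Extension of range of functions},
Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem[O1]{O1}
A.~Ostrak,
\emph{Characterisation of the weak-star symmetric strong diameter 2 property
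in Lipschitz spaces},
J. Math. Anal. Appl. \textbf{483} (2020); arXiv:1908.10348.

\bibitem[O2]{O2}
A.~Ostrak,
\emph{On the duality of the symmetric strong diameter 2 property in Lipschitz
spaces}, arXiv:2008.03163.

\bibitem[PR]{PR}
A.~Proch\'azka and A.~Rueda Zoca,
\emph{A characterisation of octahedrality in Lipschitz-free spaces},
Ann. Inst. Fourier (Grenoble) \textbf{68} (2018), 569--588.

\bibitem[W]{W}
N.~Weaver, \emph{Lipschitz Algebras}, 2nd ed., World Scientific, 2018.

\end{thebibliography}

\end{document}
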